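\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\AAA}{\mathbb A}
\newcommand{\kk}{\mathbf k}
\newcommand{\Gv}{G^{\vee}}
\newcommand{\Tv}{T^{\vee}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calR}{\mathcal R}
\newcommand{\calU}{\mathcal U}
\newcommand{\calY}{\mathcal Y}
\newcommand{\HH}{\mathrm H}
\newcommand{\hH}{\widehat{\mathrm H}}
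\newcommand{\Hn}{H^{\otimes n}}
\newcommand{\lam}{\lambda}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Hecke algebras and parabolic bundles on $\PP^1$]{Affine Hecke algebras and parabolic bundles on $\PP^1$: the residual spectrum and a conjecture of Saffat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split adjoint group over a finite field $\kk$, and let $S$ be a set of $n$ rational points of $\PP^1$. For $n=2$ the functions on $G$-bundles with flags at $S$ form the regular bimodule over the affine Hecke algebra. We extend this to every $n$ by describing the module generated by the trivial bundle in terms of the $n$-fold Steinberg variety of the dual group.

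We then determine the residual spectrum of $G$ over $\kk(\PP^1)$ which comes from a Borel subgroup and has Iwahori level at $S$. The answer is uniform in $G$ and includes the exceptional groups. The multiplicities are expressed through cup products on Springer fibers. As a consequence we disprove a conjecture of Saffat on the relations between tamely ramified Eisenstein series.
\end{abstract}
\maketitle

\section{Introduction and setup}

\subsection{}\label{setup}
Let $\kk=\mathbb F_q$. Let $G$ be a split semisimple group of adjoint type over $\kk$, with Borel subgroup $B=TN$, Weyl group $W$ and coweight lattice $\Lambda$. Its complex dual group $\Gv$ is simply connected. We write $\Tv\subset B^\vee\subset\Gv$ for the standard torus and Borel subgroup, $\fg\supset\fb\supset\fn$ for the Lie algebras of $\Gv$, of $B^\vee$ and of its unipotent radical, and $\calB$ for the flag variety of $\Gv$. Roots are roots of $\Gv$.

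Let $H$ be the Iwahori--Hecke algebra of $G(\kk((\varpi)))$ over $\CC$. It contains the Bernstein subalgebra $A=\CC[\Lambda]=\CC[\Tv]$, and its center is $Z=A^W$.

Fix $S\subset\PP^1(\kk)$ with $n=\#S\geq1$. Let $\Bun_G(\PP^1,S)$ be the stack of $G$-bundles with $B$-reductions at the points of $S$, and let $V$ be the space of finitely supported functions on its $\kk$-points. The algebra $\Hn$ acts on $V$, and $V$ carries the usual $L^2$ inner product. Let $\delta\in V$ be the characteristic function of the trivial bundle with $n$ equal flags. We set
$$
V_{\Eis}=\Hn\cdot\delta .
$$
This is the span of the pseudo-Eisenstein series induced from $B$. The $n$ copies of $Z$ act on it in the same way. We denote its Hilbert completion by $L^2_{\Eis}$.

\subsection{From two points to $n$ points}
Braverman and Kazhdan \cite{BK} study bundles on $\PP^1$ trivialized at two points. They take the trivial bundle as a cyclic vector and show that the space of functions is the regular bimodule over the local Hecke algebra. Global questions then become questions about that algebra. For the Iwahori version of this fact see \cite{NY,Sa}.

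Our $\delta$ is the analog of their cyclic vector for any number of points. We rewrite the regular bimodule in a form which makes sense for every $n$. Put
$$
\St_n=\{(\xi,\fb_1,\dots,\fb_n)\in\fg\times\calB^n\ |\ \xi\in\fb_1\cap\dots\cap\fb_n\}.
$$
Let $c\in\GG_m$ act on $\fg$ by $c^{-1}$. For a $\Gv\times\GG_m$-variety $Y$ let $K(Y)$ be its complexified equivariant $K$-group, specialized at $c=q$. Then $H\simeq K(\St_2)$, and the unit is the class of the diagonal. Convolution makes $K(\St_n)$ a module over $\Hn$.

\begin{theorem}\label{model}
Let $\mathcal N\subset K(\St_n)$ be the submodule generated by the class of the diagonal $\St_1\subset\St_n$. There is a surjection of $\Hn$-modules $\mathcal N\to V_{\Eis}$ which sends this class to $\delta$. It has the same kernel as the push-forward $\mathcal N\to K(\fg\times\calB^n)$.
\end{theorem}

\subsection{The residual spectrum}
For a semisimple $s\in\Gv$ let $L^2_s\subset L^2_{\Eis}$ be the subspace on which every $z\in Z$ acts by $z(s)$. The sum of these spaces is the part of the residual spectrum of $G$ over $\kk(\PP^1)$ which is supported on $B$, has Iwahori level at $S$ and is unramified elsewhere. Our main goal is to compute it.

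We say that $s$ is {\em of Arthur type} if $s=s_cq^{h/2}$, where $(e,h,e^-)$ is an $\mathfrak{sl}_2$-triple in $\fg$ centralized by a compact element $s_c$. Let $C$ be the common centralizer of $s$ and $e$ in $\Gv$. We call $s$ {\em discrete} if it is of Arthur type and $C$ is finite. Let $X$ be the variety of Borel subalgebras which contain $e$ and are fixed by $s$. It is smooth and projective, and usually disconnected.

For discrete $s$ the cohomology of $X$ has commuting actions of $C$ and $H$, and
$$
\HH^*(X)=\bigoplus_\sigma\sigma\otimes V_\sigma .
$$
Here $\sigma$ runs over the irreducible representations of $C$ which occur, and the $V_\sigma$ are pairwise non-isomorphic simple $H$-modules. (They are the Iwahori--Matsumoto twists of the square-integrable modules of \cite{KL}. We shall not use this.)

\begin{theorem}\label{main}
\begin{enumerate}[label=(\roman*)]
\item If $s$ is not discrete, then $L^2_s=0$.
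\item If $s$ is discrete, then $L^2_s$ is isomorphic to the $\Hn$-submodule of $\HH^*(X^n)$ generated by the class of the small diagonal $X\subset X^n$.
\item For discrete $s$, the module $L^2_s$ is a direct sum of modules $V_{\sigma_1}\boxtimes\dots\boxtimes V_{\sigma_n}$. The multiplicity of such a module is the dimension of the span of the multilinear forms
$$
(v_1,\dots,v_n)\mapsto\int_X\iota_1(v_1)\cup\dots\cup\iota_n(v_n)
$$
on $\sigma_1^*\times\dots\times\sigma_n^*$, where $\iota_i$ runs over all $C$-maps $\sigma_i^*\to\HH^*(X)$.
\end{enumerate}
\end{theorem}

These forms are $C$-invariant, so we get the bound predicted by Arthur's multiplicity formula.

\begin{corollary}\label{arthur}
The multiplicity of $V_{\sigma_1}\boxtimes\dots\boxtimes V_{\sigma_n}$ in $L^2_s$ is at most $\dim(\sigma_1\otimes\dots\otimes\sigma_n)^C$.
\end{corollary}

For $n=2$, Poincar\'e duality shows that the bound is attained. In general it is not. For example, let $G=G_2$, let $e$ be subregular and let $s_c=1$. Then $C=S_3$, and $X$ is the union of a line and three points permuted by $C$. Each $\sigma_i$ is trivial or two-dimensional. The multiplicity is $0$ if exactly one $\sigma_i$ is two-dimensional, and it is $1$ otherwise. This agrees with the answer over number fields \cite{Kim,Za}.

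\subsection{Relations between Eisenstein series}
Let $n=3$. Write $a^{(i)}$ for $a\in H$ acting at the $i$-th point, and $T_\alpha$ for the standard generators of the finite Hecke algebra. Saffat \cite[Conjecture 1.1]{Sa} conjectured, for a class of groups containing all adjoint ones, that the following relations give a presentation of $V_{\Eis}$:
\begin{equation}\label{saffat}
\begin{gathered}
\theta^{(i)}\delta\ \text{ is independent of $i$, for each }\theta\in A;\\
(1+T_\alpha^{(i)})(1+T_\alpha^{(j)})\delta\ \text{ is independent of the pair $i\neq j$.}
\end{gathered}
\end{equation}
He proved this for $\mathrm{PGL}(2)$ and $\mathrm{SL}(3)$, and also after passing to the fraction field of $A$.

\begin{theorem}\label{counter}
For every $q$, Saffat's conjecture is false for $G=\mathrm{SO}(2r+1)$ with $r\geq3$ and for $G=\mathrm{PGSp}(2r)$ with $r\geq4$.
\end{theorem}

Theorem \ref{model} is a replacement valid for all adjoint $G$. We do not decide for which of the remaining groups the relations \eqref{saffat} suffice.

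\subsection{Earlier work}
The residual spectrum of $\mathrm{GL}(N)$ was found in \cite{MW1}. Over number fields, the part supported on a Borel subgroup was studied for split classical groups by M\oe glin \cite{Mo}, and for $G_2$ by Kim \cite{Kim} and \v Zampera \cite{Za}. The parity obstruction behind Theorem \ref{counter} has a counterpart in \cite{Mo}.

For general split groups the {\em everywhere unramified} Borel spectrum was determined by Kazhdan and Okounkov \cite{KO} and by De Martino, Heiermann and Opdam \cite{DHO}. See \cite{GLR} for unramified cusp forms over function fields. In the unramified Borel spectrum only the trivial $\sigma$ appears. We know of no earlier determination of the Iwahori-level multiplicities for $F_4$, $E_6$, $E_7$ or $E_8$ over any global field. We treat only the curve $\PP^1$, with ramification at rational points.

The idea of reading a constant term as an equivariant Euler characteristic, to be split along nilpotent orbits, is due to \cite{KO}. We also use Kirwan's stratification \cite{Ki} and Martin's comparison of a quotient by a group with the quotient by its maximal torus \cite{Ma}. Lemma \ref{support} is a form of the familiar passage from a zero locus to the vanishing cycles of a function which is linear along the fibers of the dual bundle.

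\subsection{Sketch of the proof of Theorem \ref{main}}
\

{\em Step 1.} Since $\delta$ is cyclic, the inner product on $V_{\Eis}$ is determined by one linear functional. We write this functional as a contour integral of a rational function $R$. The numerator of $R$ is the fiber of a $K$-class on $\St_n$. This gives Theorem \ref{model}.

{\em Step 2.} In the unramified case the poles of $R$ lie on the divisors $e^\alpha=q$. Ramification adds poles of order up to $n$ on the divisors $e^\alpha=q^{-1}$. Near $s$ we regard the full denominator as the Euler class of a vector space with points $(\xi,x_1,\dots,x_n)$, where $\xi$ accounts for the old poles and the $x_i$ for the new ones. The main observation is that the numerator is supported on the locus $[\xi,x_i]=0$. On this locus a semistable point has all $x_i=0$ and has $\xi$ conjugate to $e$.

{\em Step 3.} If the numerator vanishes near the semistable points, then the contour can be moved to a region which does not see $s$. This bounds $L^2_s$ from above. A separate argument disposes of the case $\dim C>0$.

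{\em Step 4.} For discrete $s$ we integrate the numerator over the compact GIT quotient. This gives the matching lower bound.

\section{Constant terms and proof of Theorem \ref{model}}

\subsection{The Hecke algebra}
Let $I$ be the Iwahori subgroup, with volume $1$, and let $\rho$ be the half-sum of the positive roots of $G$. For dominant $\mu$ we identify $e^\mu\in A$ with $q^{-\langle\rho,\mu\rangle}\mathbf 1_{I\varpi^{-\mu}I}$. Put
$$
D=\prod_{\alpha>0}(1-e^{-\alpha}),\qquad \kappa=\prod_{\alpha>0}(1-qe^{\alpha}),\qquad
\gamma_\alpha=\frac{1-qe^\alpha}{1-e^\alpha},\qquad\gamma=\prod_{\alpha>0}\gamma_\alpha .
$$
The algebra $H$ acts faithfully on $A$. The subalgebra $A$ acts by multiplication, and $1+T_\alpha$ acts by $\theta\mapsto\gamma_\alpha\theta+s_\alpha(\gamma_\alpha\theta)$. This identifies $H\otimes_Z\Frac Z$ with $\Frac A\rtimes W$. The element $\sum_wT_w$ acts by $\theta\mapsto\sum_{y\in W}y(\gamma\theta)$ (see \cite{HKP}).

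For $a\in H$ define $a_y\in\Frac A$ by requiring that $a$ act as
$$
\theta\mapsto\sum_{y\in W}a_y\cdot y(\gamma\theta).
$$
Then $a\mapsto a_y$ is the unique linear map $H\to\Frac A$ such that
\begin{equation}\label{unique}
(\theta a\theta')_y=\theta\,y(\theta')\,a_y\quad(\theta,\theta'\in A),\qquad\Big(\sum_wT_w\Big)_y=1 .
\end{equation}

\subsection{Eisenstein series}
Let $\KK=\kk(\PP^1)$ and let $\AAA$ be its ring of adeles. The unramified characters of $T(\KK)\backslash T(\AAA)$ are parametrized by $t\in\Tv$: the character attached to $t$ sends $\lam(\varpi_v)$ to $e^\lam(t)^{-\deg v}$. Let $I_t$ be the normalized induced representation.

At a point of $S$, the Iwahori invariants in the local component of $I_t$ form the module $H\otimes_A\CC_t$. Its generator $\varphi_1$ is supported on $BI$. Evaluation at the longest element $w_0$ is an eigenfunctional for $A$ with eigenvalue $w_0t$. So the polynomial sections of $I_t$ of our level form the module
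$$
M=\Hn\otimes_{A^{\otimes n}}A .
$$
Integrating Eisenstein series over a contour $|t|\gg1$, that is, a translate of the compact torus far inside the dominant chamber, gives a map $\Eis:M\to V$. A $B$-bundle of degree zero on $\PP^1$ is trivial. Hence $\Eis(1)=\delta$ and $\Eis(M)=V_{\Eis}$.

Let $\tau(f)$ be the value of the constant term of $f\in V$ along $B$ at the adele which is $w_0$ at $S$ and $1$ elsewhere. By unfolding, $\tau(f)$ is a positive multiple of $\langle f,\delta'\rangle$, where $\delta'=T_{w_0}^{\otimes n}\delta$. Since $T_{w_0}$ is invertible, $\delta'$ also generates $V_{\Eis}$.

For $m=(a_1\otimes\dots\otimes a_n)\otimes\theta\in M$ put
\begin{equation}\label{PR}
P_m=\kappa^n\sum_{y\in W}(a_1)_y\cdots(a_n)_y\;y(\gamma\theta),\qquad
R_m=\frac{D\cdot P_m}{w_0(\kappa)\,\kappa^n},
\end{equation}
and extend by linearity.

\begin{proposition}\label{ct}
For $m\in M$, and for $\theta'\in A$ acting at any point of $S$, we have
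$$
\tau(\theta'\Eis m)=\int_{|t|\gg1}\theta'(t)R_m(t)\,dt .
$$
\end{proposition}

\begin{proof}
The constant term of $\Eis m$ is a sum over $w\in W$ of integrals of global intertwining operators. Write $w=w_0y$ and change variables so that the $w$-th operator maps $I_{y^{-1}t}$ to $I_{w_0t}$. The zeta function of $\PP^1$ is $1/((1-u)(1-qu))$. By the Gindikin--Karpelevich formula, the operator is the scalar
$$
\prod_{\alpha>0,\ y^{-1}\alpha>0}\frac{q-e^{-\alpha}}{1-qe^{-\alpha}}=\frac{y(\gamma)}{w_0(\gamma)}
$$
times the product of the local operators normalized to preserve spherical vectors.

At a point of $S$, apply the normalized operator to $a\varphi_1$ and evaluate at $w_0$. As a function of $a$ the result satisfies \eqref{unique}, so it equals $a_y$. The $w$-th term is therefore the integral of $w_0(\gamma)^{-1}\,y(\gamma\theta)\prod_i(a_i)_y$ over $|y^{-1}t|\gg1$.

Its poles involve only the roots with $\alpha>0$ and $y^{-1}\alpha>0$. So the contour can be moved to $|t|\gg1$. It remains to note that $w_0(\gamma)=w_0(\kappa)/D$, and that evaluation at $w_0$ on $I_{w_0t}$ has eigenvalue $t$.
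\end{proof}

A rational function is determined by its Laurent expansion, and $\delta'$ generates $V_{\Eis}$. Hence
\begin{equation}\label{kernel}
\Eis m=0\quad\Longleftrightarrow\quad P_{bm}=0\ \text{ for all }b\in\Hn .
\end{equation}

\subsection{Proof of Theorem \ref{model}}
We identify $K(\St_1)$ with $A$ by taking the fiber at $(0,\fb)$. At this point $\kappa$ is the Koszul class of $\fb\subset\fg$, and $\prod_{\alpha>0}(1-e^\alpha)$ is the Koszul class of the tangent space to $\calB$.

We use the isomorphism $H\simeq K(\St_2)$ which induces the above action on $A$ (see \cite[Chapter 7]{CG} and \cite{BR}). It sends $A$ to line bundles on the diagonal. It sends $1+T_\alpha$ to the structure sheaf of the fiber square of $\St_1$ over the partial Grothendieck resolution attached to $\alpha$.

Sending $\theta$ to a line bundle on the diagonal defines an $\Hn$-linear surjection $M\to\mathcal N$, which we denote by $m\mapsto[m]$. Regard $a\in H$ as a class on the smooth variety $\calB\times\St_1$ with support in $\St_2$. Comparing the fixed point formula for its action on $A$ with the definition of $a_y$, we find that its fiber at $(\fb;0,y\fb)$ is $\kappa a_y$. For $m$ as in \eqref{PR},
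\begin{equation}\label{conv}
[m]=\pr_*(\theta\cdot a_1\cdots a_n),\qquad \pr:\calB^n\times\St_1\to\calB^n\times\fg .
\end{equation}
By the fixed point formula, $P_m$ is the fiber of $[m]$ at $(0,\fb,\dots,\fb)$. In particular $P_m\in A$.

The image of $[m]$ in $K(\fg\times\calB^n)$ vanishes if and only if its fibers at all $\Tv$-fixed points $(0,w_1\fb,\dots,w_n\fb)$ vanish. The fibers of $[bm]$ are $\Frac A$-linear combinations of these. Conversely, each of these fibers is a nonzero multiple of $P_{bm}$ for some $b\in W^n\subset(H\otimes_Z\Frac Z)^{\otimes n}$. So the theorem follows from \eqref{kernel}. \qed

\subsection{Square-integrability}\label{L2}
Let $\fa$ be the real span of the cocharacters of $\Tv$, with the Killing form $(\ ,\ )$. For $t\in\Tv$ put $\eta_t=2\log_q|t|\in\fa$. Call $t$ {\em strict} if $(\eta_t,\lam)>0$ for every nonzero dominant $\lam\in\fa$.

For $s\in\Tv$ let $\widehat Z$ be the completion of $Z$ at $s$, and let $\widehat A_t$ be the completion of $A$ at $t$. Then
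$$
\widehat M:=M\otimes_Z\widehat Z=\bigoplus_{t\in Ws}\widehat M_t,\qquad\widehat M_t=M\otimes_A\widehat A_t .
$$

We have $V=V_{\Eis}\oplus V'$, where $V'$ is spanned by the pseudo-Eisenstein series of the other cuspidal data. Indeed, the annihilator of all Eisenstein series from proper parabolic subgroups consists of cusp forms. By \cite{Ha}, the cusp forms of a given degree have finite support and form a finite-dimensional space. One concludes by induction on the rank.

So a functional $\psi$ on $V_{\Eis}$ on which $Z$ acts by $s$ has the form $\langle\,\cdot\,,f\rangle$, for a unique automorphic form $f$ orthogonal to $V'$. Langlands' criterion \cite[Lemma I.4.11]{MW2} says that an automorphic form is square-integrable exactly when all its cuspidal exponents lie in the open negative obtuse cone. In our notation:
\begin{equation}\label{criterion}
f\in L^2_s\quad\Longleftrightarrow\quad\psi\circ\Eis\text{ vanishes on $\widehat M_t$ for all non-strict $t\in Ws$.}
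\end{equation}

\section{Localization at a semisimple element}

\subsection{The Chern character}
Fix $s\in\Tv$. Its centralizer $\Gv_s$ is connected. Let $\fg_c$ be the $c$-eigenspace of $\Ad s$, so that $\fg_1=\Lie\Gv_s$. The group $\Gv_s$ has finitely many orbits on $\fg_q$ \cite{KL}. Let $O$ be the open one, and choose $e\in O$. Then $[\fg_1,e]=\fg_q$.

Define $C$ and $X$ from $(s,e)$ as in the introduction. The variety $X$ is the zero locus of the section $e\bmod\fb'$ of a vector bundle on $\calB^s$. This section is transversal because $[\fg_1,e]=\fg_q$, so $X$ is smooth. The components of $\calB^s$ are indexed by the image $t\in Ws$ of $s$ in the universal Cartan group. Accordingly $X=\bigsqcup_tX_t$.

We write $\hH^*$ for the product of all equivariant cohomology groups with complex coefficients. A second subscript denotes supports. Taylor expansion identifies $\widehat Z$ with $\hH^*_{\Gv_s}(\mathrm{pt})$, and $\bigoplus_t\widehat A_t$ with $\hH^*_{\Gv_s}(\calB^s)$.

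Represent a class in $K(\St_n)$ by a complex of vector bundles on $\fg\times\calB^n$ which is exact off $\St_n$. Restrict it to the fixed locus of $(s,q)$ and split it into eigenbundles. The sum of their local Chern characters, weighted by the eigenvalues, gives a $Z$-linear map
$$
\ch:K(\St_n)\to\hH^*_{\Gv_s,\,\St_n^s}\big(\fg_q\times(\calB^s)^n\big).
$$
Here $\St_n^s$ is the fixed locus in $\St_n$. This map commutes with pull-backs and products. By the localization and Riemann--Roch theorems, it commutes with proper push-forwards up to invertible classes which depend only on the smooth ambient varieties (\cite[\S5.11]{CG}, \cite{EG}).

Define $\Phi:\widehat M\to\hH^*_C(X^n)$ as follows: the restriction of $\ch[m]$ to $\{e\}\times(\calB^s)^n$ is $\Phi(m)$ times the Thom class of $X^n$. Let $\calE=\hH^*_C(X\times X)$ be the algebra of correspondences. Let $\Delta:X\to X^n$ be the diagonal, and put $\Delta_Y=\Delta_*[Y]$ for a $C$-stable union of components $Y\subset X$.

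\begin{lemma}\label{phi}
There is a surjective homomorphism $H\otimes_Z\widehat Z\to\calE$ for which $\Phi$ is $\Hn$-linear. Moreover, $\Phi(\widehat M_t)=\calE^{\otimes n}\Delta_{X_t}$ and $\Phi(\widehat M)=\calE^{\otimes n}\Delta_X$.
\end{lemma}

\begin{proof}
Apply Riemann--Roch to \eqref{conv}. We find that $\Phi(\theta)=\Delta_*(u\ch\theta)$ for an invertible class $u$. We also find that $a\in H$ acts on $\Phi$, in each factor, through the restriction of $\ch(a)$ over $e$ multiplied by a fixed invertible class. Associativity of convolution shows that this defines a homomorphism.

Next, $\ch$ identifies $H\otimes_Z\widehat Z$ with the completed equivariant Borel--Moore homology of $\St_2^s$. This is checked on the graded pieces of the Bruhat filtration, each of which is a vector bundle over an orbit in $\calB^2$.

The varieties $\{\fb'\in\calB^s\ |\ \xi\in\fb'\}$, for $\xi\in\fg_q$, have no odd homology \cite{DLP}. So the part of $\St_2^s$ over each orbit in $\fg_q$ has no odd equivariant homology. Restriction to the part over $O$ is therefore surjective. The last assertions follow, since multiplication by a cohomology class is a correspondence.
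\end{proof}

If $C$ is finite, then $\calE=\End_C(\HH^*(X))$. This gives the modules $V_\sigma$ of the introduction.

\subsection{The support of the numerator}
The Killing form identifies the dual of $\fg_q/(\fb\cap\fg_q)$ with $\fn\cap\fg_{q^{-1}}$. Put
$$
\widetilde E=\fg_q\oplus(\fg_{q^{-1}})^n,\qquad E=(\fb\cap\fg_q)\oplus(\fn\cap\fg_{q^{-1}})^n,\qquad\fu=\fn\cap\fg_1 .
$$
The group $B_s=B^\vee\cap\Gv_s$ acts on $E$, and all weights of $\Tv$ on $E$ are positive roots. Write $\eu$ for the equivariant Euler class. By \eqref{PR}, near $s$ we have
\begin{equation}\label{germ}
R_m=(\text{unit})\cdot\frac{\eu(\fu)\,P_m}{\eu(E)} .
\end{equation}

Let $\Sigma\subset E$ be the closed set of points $(\xi,x_1,\dots,x_n)$ with $[\xi,x_i]=0$ for all $i$. Let $U\subset E$ be the open set where $\xi\in O$. If $\xi\in O$ and $[\xi,x_i]=0$, then $x_i$ is orthogonal to $[\fg_1,\xi]=\fg_q$, so $x_i=0$. Hence $\Sigma\cap U=(\fb\cap O)\times\{0\}$. The quotient stack of this variety by $B_s$ is $X_s/C$, where $X_s$ is the piece of $X$ indexed by $t=s$.

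\begin{lemma}\label{support}
For $m\in\widehat M$ there is a class $c(m)\in\hH^*_{B_s,\Sigma}(E)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Its image in $\hH^*_{B_s}(E)=\widehat A_s$ is $P_m$.
\item Its restriction to $U$ is, up to sign, the Gysin image of $\Delta^*\Phi(m)|_{X_s}$ under the embedding $\Sigma\cap U\subset U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subvariety $\St_n^s\subset\fg_q\times(\calB^s)^n$ is the zero locus of the section $\nu=(\xi\bmod\fb_i)_i$ of a vector bundle. Let $\mathcal V$ be the total space of the dual bundle. Its points are the tuples $(\xi,\fb_i,x_i)$ with $x_i\in[\fb_i,\fb_i]\cap\fg_{q^{-1}}$. It carries the invariant function
$$
Q=\langle x,\nu\rangle=\sum_i(\xi,x_i).
$$
Move a single pair $(\fb_i,x_i)$ by $z\in\fg_1$. The derivative of $Q$ is $(\xi,[z,x_i])$. So $[\xi,x_i]=0$ at every critical point of $Q$.

Let $\mathcal V_0\subset\mathcal V$ be the preimage of $\St_n^s$. We identify $E$ with the locus where all $\fb_i=\fb$ and $\xi\in\fb$. Then $E\subset\mathcal V_0\subset\{Q=0\}$. Consider the maps of complexes of sheaves
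$$
R\Gamma_{\mathcal V_0}\CC\to R\Gamma_{\{\re Q\leq0\}}\CC\to\CC
$$
and restrict them to $E$. At a point with $Q=0$ and $dQ\neq0$, the set $\{\re Q\leq0\}$ is locally a half-space, so the middle complex has zero stalk. Thus its restriction to $E$ is supported on $\Sigma$, and the second map factors through $R\Gamma_\Sigma\CC_E$. Apply the resulting map to the pull-back of $\ch[m]$. This defines $c(m)$, and (i) holds.

Over $O$ the section $\nu$ is transversal. Let $r$ be the rank of the bundle. The Thom isomorphisms turn our map into a map of sheaves $\CC_U[-2r]\to\CC_{\Sigma\cap U}[-2r]$. Such a map is a locally constant function on $\Sigma\cap U$.

To compute this function, use the components of $\nu$ as local coordinates. This reduces us to $\CC^r\times\CC^r$ with $Q=\sum\nu_jx_j$ and $E=\{\nu=0\}$. Let $\GG_m$ act on $\nu$ and $x$ with weights $1$ and $-1$, and let $v$ be the generator of $\HH^2_{\GG_m}(\mathrm{pt})$. The Thom classes of $\{\nu=0\}$ and of $\{x=0\}$ restrict at the origin to $v^r$ and $(-v)^r$. So the function is $(-1)^r$, which proves (ii).
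\end{proof}

\subsection{Stability}
Write $\eta=\eta_s$. It is central in $\fg_1$. Call $\lam\in\fg_1$ {\em hyperbolic} if $\operatorname{ad}\lam$ is diagonalizable with real eigenvalues. Let $\widetilde E_{\lam\geq0}$ be the sum of the eigenspaces of such a $\lam$ with non-negative eigenvalues.

Choose a compact form of $\Gv$ whose adjoint operation $*$ preserves a maximal torus containing $s$. It gives a Hermitian form on $\widetilde E$. The moment map $\mu$ takes values in the Hermitian elements of $\fg_1$ and is defined by $(\mu(p),\lam)=\langle\lam p,p\rangle$.

A hyperbolic $\lam$ is conjugate to a Hermitian $\lam'$ under the parabolic subgroup of $\Gv_s$ which it defines. This conjugation changes neither $\widetilde E_{\lam\geq0}$ nor $(\eta,\lam)$. Hence
\begin{equation}\label{KN}
\mu(p)=\eta,\quad p\in\widetilde E_{\lam\geq0}\quad\Longrightarrow\quad(\eta,\lam)=\langle\lam'p,p\rangle\geq0,
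\end{equation}
and equality forces $\lam'p=0$.

\begin{lemma}\label{stab}
\begin{enumerate}[label=(\roman*)]
\item Let $p=(\xi,x_1,\dots,x_n)\in\Sigma$. Either $s$ is of Arthur type and $\xi\in O$, or there is a hyperbolic $\lam$ with $p\in\widetilde E_{\lam\geq0}$ and $(\eta,\lam)<0$.
\item Let $s$ be discrete and $\xi\in O$. If $\lam\neq0$ is hyperbolic and $(\xi,0)\in\widetilde E_{\lam\geq0}$, then $(\eta,\lam)>0$. In particular, every $t$ with $X_t\neq\emptyset$ is strict.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Complete $\xi$ to an $\mathfrak{sl}_2$-triple $(\xi,h,\xi^-)$ with $h\in\fg_1$ and $\xi^-\in\fg_{q^{-1}}$, as in \cite[\S2]{KL}. Put $\lam=h-\eta$. It commutes with the triple, so $(h,\lam)=0$ and $(\eta,\lam)=-(\lam,\lam)$.

Each $x_i$ commutes with $\xi$, so its $h$-weights are non-negative. Its $\eta$-weight is $-2$. Hence $p\in\widetilde E_{\lam\geq0}$, and we are done if $\lam\neq0$.

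If $\lam=0$, then $s=s_cq^{h/2}$, where the compact part $s_c$ centralizes the triple. The representation theory of $\mathfrak{sl}_2$ on $\fg^{s_c}$ gives $[\fg_1,\xi]=\fg_q$, so $\xi\in O$.

(ii) By the last remark we may assume that $\xi=e$ is a member of the triple defining $s$. Choose the compact form so that $e^*=e^-$ and $s_c$ is unitary. Then $\mu(e,0)=[e,e^*]=h=\eta$. The stabilizer of $e$ in $\fg_1$ is zero, so the inequality in \eqref{KN} is strict.

For the last assertion replace $s$ by $t$, take $\xi\in\fb\cap O$, and let $\lam$ be dominant.
\end{proof}

\section{The upper bound and proof of Theorem \ref{main}(i)}

\subsection{A lemma on torus actions}
Let $\beta_1,\dots,\beta_d$ be the weights of $E$. The moment map of the compact torus is $\mu_T(p)=\sum|p_j|^2\beta_j$. It is proper, since the weights lie in an open half-space.

\begin{lemma}\label{kirwan}
A class in $\widehat A_s=\hH^*_{\Tv}(E)$ which vanishes on $\mu_T^{-1}(\eta)$ lies in the ideal generated by the products $\prod_{j\notin J}\beta_j$. Here $J$ runs over the subsets such that $\eta$ is not in the closed cone spanned by the $\beta_j$ with $j\in J$.
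\end{lemma}

\begin{proof}
We use Kirwan's stratification \cite[\S\S4--5]{Ki} for the function $|\mu_T-\eta|^2$. The minimal stratum has the same equivariant cohomology as $\mu_T^{-1}(\eta)$. Every other stratum is open in a coordinate subspace $E_{\lam\geq0}$ with $(\eta,\lam)<0$. By equivariant perfection, the polynomials surject onto the equivariant cohomology of each stratum.

Add the strata one at a time. At each step, a polynomial which vanishes on the preceding open set can be made to vanish on the larger one by subtracting a multiple of the class of $E_{\lam\geq0}$. These classes are products of the stated form.
\end{proof}

\subsection{Moving the contour}
\begin{proposition}\label{upper}
Let $f\in L^2_s$, and let $\psi(m)=\langle\Eis m,f\rangle$, extended to $\widehat M$. If $s$ is not of Arthur type, then $f=0$. If $s$ is of Arthur type, then $\psi$ vanishes on the kernel of $\Phi$.
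\end{proposition}

\begin{proof}
Up to a monomial, the denominator in \eqref{PR} is a product of factors $1-ce^{-\alpha}$ with $\alpha>0$ and $c=q^{\pm1}$. For a subproduct $\Pi$, let $\Omega_\Pi\subset\fa$ be the open convex set defined by $\alpha>2\log_qc$ for all factors of $\Pi$. Let $\calR$ be the $A$-module spanned by the fractions $1/\Pi$ for which $\Omega_\Pi$ contains a point of norm less than $|\eta|$.

Call $m\in\widehat M$ {\em negligible} if $R_{bm}\in\calR\otimes_A\widehat A_t$ for all $b\in\Hn$ and all $t\in Ws$.

{\em (a) If $s$ is not of Arthur type, or if $\Phi(m)=0$, then $m$ is negligible.}

The hypothesis is preserved when we replace $m$ by $bm$ and $s$ by $t$. So it is enough to show that $R_m\in\calR\otimes_A\widehat A_s$.

By Lemma \ref{support}, the class $P_m$ comes from cohomology with supports in a closed set $\Sigma'$. We take $\Sigma'=\Sigma$ in the first case and $\Sigma'=\Sigma\setminus U$ in the second. Choose the compact form so that $*$ preserves $\Tv$. By Lemma \ref{stab}(i) and \eqref{KN}, the set $\Sigma'$ does not meet $\mu^{-1}(\eta)$.

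On $\mu_T^{-1}(\eta)$, the $\fu$-component of $\mu$ is an equivariant section of $\fu$ whose zero set is $\mu^{-1}(\eta)\cap E$. So the classes $\eu(\fu)$ and $P_m$ have disjoint supports there, and their product vanishes on $\mu_T^{-1}(\eta)$.

Now apply Lemma \ref{kirwan} and \eqref{germ}. They show that $R_m$ is an $\widehat A_s$-combination of fractions $1/\Pi$ with two properties: all factors of $\Pi$ vanish at $s$, and $\eta$ is not in the cone spanned by their roots. For such a $\Pi$ there is $\lam\in\fa$ which is positive on these roots and satisfies $(\eta,\lam)<0$. For small $\epsilon>0$ the point $\eta+\epsilon\lam$ lies in $\Omega_\Pi$ and has norm less than $|\eta|$. This proves (a).

{\em (b) If $m\in M$ is negligible, then $\Eis m$ is orthogonal to $L^2_s$.}

Put $g=\Eis m$. Since $\delta'$ generates $V_{\Eis}$, there is $b\in\Hn$ such that $\langle zg,g\rangle=\tau(zbg)$ for all $z\in Z$. By faithful flatness of completion, the support of the $A$-module $(AR_{bm}+\calR)/\calR$ misses $Ws$. So there is $z_0\in Z$ with $z_0(s)\neq0$ and $z_0R_{bm}\in\calR$.

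Write $z_0R_{bm}$ as a sum of terms with the allowed denominators $\Pi$. In Proposition \ref{ct}, move the contour of each term to a point of $\Omega_\Pi$ of norm less than $|\eta|$. We obtain $r<|\eta|$ such that
\begin{equation}\label{bound}
|\langle zz_0g,g\rangle|\leq\mathrm{const}\cdot\|z\|_r\quad(z\in Z),\qquad\text{where }\|z\|_r=\sup_{|\eta_t|\leq r}|z(t)| .
\end{equation}
(If $\eta=0$, then $\calR=0$ and $z_0g=0$, and we are done.)

The algebra $Z$ acts on $L^2_{\Eis}$ by bounded commuting normal operators. The adjoint of $z$ is $z^*(t)=\overline{z(\bar t^{-1})}$, so $\|z^*\|_r=\|z\|_r$. Let $g_s$ be the projection of $g$ to $L^2_s$. Applying \eqref{bound} to $(zz^*)^kz_0^*$, we get
$$
|z(s)|^{2k}\,|z_0(s)|^2\,\|g_s\|^2\leq\|z^kz_0g\|^2\leq\mathrm{const}\cdot\|z\|_r^{2k}\qquad(k\geq1).
$$
So it is enough to find $z$ with $|z(s)|>\|z\|_r$.

Choose $\omega\in\Lambda$ with $\langle\omega,\eta\rangle>r|\omega|$, and put $z_l=\sum_we^{l\cdot w\omega}$. Then
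$$
\|z_l\|_r\leq\#W\cdot q^{lr|\omega|/2},\qquad\limsup_l|z_l(s)|^{1/l}=\max_w|e^{w\omega}(s)|\geq q^{\langle\omega,\eta\rangle/2}.
$$
Hence a suitable $z_l$ works. This proves (b).

Finally, $\Hn$ acts on $M$ through a finitely generated $Z$-module. So the negligible elements of $M$ form the kernel of a $Z$-linear map into a finitely generated module over the local ring of $Z$ at $s$. By flatness they generate over $\widehat Z$ all negligible elements of $\widehat M$. The proposition now follows from (a) and (b).
\end{proof}

\subsection{The case $\dim C>0$}
Let $s$ be of Arthur type but not discrete. Let $X'$ be the union of the $X_t$ with $t$ non-strict. We shall prove that
\begin{equation}\label{generate}
\Delta_X\in\calE^{\otimes n}\Delta_{X'} .
\end{equation}
This finishes the proof of Theorem \ref{main}(i). Indeed, let $f\in L^2_s$. By Proposition \ref{upper}, the functional $\psi$ factors through $\Phi(\widehat M)=\calE^{\otimes n}\Delta_X$. By \eqref{criterion} and Lemma \ref{phi}, it vanishes on $\calE^{\otimes n}\Delta_{X'}$. So $f=0$.

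The group $C$ is the centralizer of $s_c$ and of the triple, so it is reductive. Let $T_C$ be a maximal torus of $C$, and let $\lam$ be a generic cocharacter of $T_C$. Let $P\subset\Gv$ be the parabolic subgroup with Lie algebra $\fp=\fg_{\lam\geq0}$. Its Levi subgroup $L$ is the centralizer of $T_C$. Put $C_L=C\cap L$. The identity component of $C_L$ is the central torus $T_C$, and we put $\Gamma=C_L/T_C$.

Let $X_L$ be the analog of $X$ for $L$. The fixed locus $X^{T_C}$ is a disjoint union of $C_L$-equivariant copies of $X_L$. One of them is $X_1=\{\fb'\in X\ |\ \fb'\subset\fp\}$. Put
$$
Y=C\cdot X_1\simeq C\times^{C\cap P}X_1 .
$$

We claim that $Y$ is open and closed in $X$. Consider the variety of $s$-stable conjugates of $\fp$ which contain $e$. Since $e$ has $\lam$-weight zero, its tangent space at $\fp$ is $\Lie C\cap\fg_{\lam<0}$. This is also the tangent space to the orbit $C/(C\cap P)$, which is projective. So the orbit is open and closed, and $Y$ is its preimage in $X$.

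Moreover $Y\subset X'$, because $(\eta,\lam)=(h,\lam)=0$ and $\lam$ is dominant for every Borel subalgebra in $X_1$. It is therefore enough to show that $\Delta_X\in\calE^{\otimes n}\Delta_Y$.

Let $\calU\subset\HH^*_{C_L}(X^n)$ be the span of the classes $\pr_*(c_1\cdots c_n)$. Here $c_i\in\HH^*_{C_L}(X\times X_L)$ is placed on the $i$-th copy of $X$, and $\pr:X^n\times X_L\to X^n$ is the projection. It is a module over $\mathcal P=\HH^*_{C_L}(\mathrm{pt})=\HH^*_{T_C}(\mathrm{pt})$.

Let $\Ind:\HH^*_{C_L}(X^n)\to\HH^*_C(X^n)$ be the push-forward along $C/(C\cap P)$. We have $\HH^*_C(X\times Y)=\HH^*_{C_L}(X\times X_L)$, and these classes extend by zero to $X\times X$. Hence $\Ind\calU\subset\calE^{\otimes n}\Delta_Y$. Also, if $\varepsilon\in\mathcal P$ is the Euler class of the tangent space to $C/(C\cap P)$, then $\Ind(\varepsilon\Delta_X)$ is a nonzero multiple of $\Delta_X$. So it is enough to show that $\Delta_X\in\calU$.

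Apply the localization formula for $T_C$ on $X$, and take for the $c_i$ the graphs of the embeddings $X_L\to X$, one of them multiplied by a class on $X_L$. This shows that $\pi\Delta_X\in\calU$ for some nonzero $\pi\in\mathcal P$.

On the other hand, $X$ is smooth and projective. So there is a $\Gamma$-equivariant isomorphism of $\mathcal P$-modules $\HH^*_{T_C}(X)\simeq\mathcal P\otimes\HH^*(X)$. The torus $T_C$ acts trivially on $X_L$, and $\Gamma$ acts trivially on $\mathcal P$. Thus
$$
\HH^*_{C_L}(X\times X_L)\simeq\mathcal P\otimes\HH^*(X\times X_L)^\Gamma,\qquad\HH^*_{C_L}(X^n)\simeq\mathcal P\otimes\HH^*(X^n)^\Gamma .
$$
Under these isomorphisms, $\pr_*(c_1\cdots c_n)$ is the $\mathcal P$-multilinear extension of its non-equivariant version. Hence $\calU=\mathcal P\otimes\calU_0$ for a subspace $\calU_0\subset\HH^*(X^n)^\Gamma$, and the quotient by $\calU$ has no $\mathcal P$-torsion. It follows that $\Delta_X\in\calU$. This proves \eqref{generate}. \qed

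\section{The lower bound and proof of Theorem \ref{main}(ii), (iii)}

In this section $s$ is discrete. Put
$$
\mathcal L=\calE^{\otimes n}\Delta_X\subset\HH^*(X^n)^C .
$$
The center $Z$ acts on $\mathcal L$ by the character $s$. So $\mathcal L=\Phi(\widehat M)=\Phi(M)$.

\subsection{Integration over the quotient}
\begin{lemma}\label{git}
If $P_m=0$, then $\int_X\Delta^*\Phi(m)=0$.
\end{lemma}

\begin{proof}
We may replace $s$ by any $t\in Ws$. So it is enough to prove that the integral over $X_s$ vanishes. Consider the smooth variety
$$
\calY=\Gv_s\times^{B_s}E\ \subset\ (\Gv_s/B_s)\times\widetilde E .
$$
It is projective over $\widetilde E$. Its invariant functions are constant, because the weights of $E$ are positive roots. Hence its GIT quotients by $\Gv_s$ are projective.

The element $\eta=h$ defines a rational character of $\Gv_s$. We choose its sign so that the Hilbert--Mumford criterion reads as follows: $p\in\widetilde E$ is semistable (resp.\ stable) if $(\eta,\lam)\geq0$ (resp.\ $>0$) for all nontrivial cocharacters $\lam$ with $p\in\widetilde E_{\lam\geq0}$.

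Linearize $\calY$ by a large multiple of $\eta$ plus an ample line bundle on $\Gv_s/B_s$. We choose these so that the total character of $\Tv$ lies in no proper subspace spanned by roots. Then every semistable point is stable. Indeed, otherwise some semistable point of $E$ would have a positive-dimensional stabilizer in $\Tv$. This stabilizer is the kernel of a set of roots, and the total character would have to vanish on its identity component. So $\calY^{ss}/\Gv_s$ is a compact complex orbifold.

Since the multiple of $\eta$ is large, a point of $\calY$ is stable if its image in $\widetilde E$ is stable, and unstable if its image is unstable (cf.\ \cite{Re}). The element $\lam=h-\eta$ in the proof of Lemma \ref{stab}(i) is now a cocharacter. So by Lemma \ref{stab}, the semistable part of $\Gv_s\times^{B_s}\Sigma$ is exactly $\Gv_s\times^{B_s}(\Sigma\cap U)$. Its quotient is the suborbifold $X_s/C$.

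Restrict $c(m)$ to $\calY^{ss}/\Gv_s$ and forget supports. By Lemma \ref{support}(ii) we obtain, up to sign, the Gysin image of $\Delta^*\Phi(m)|_{X_s}$. By Lemma \ref{support}(i) this class is zero. Integrating over the compact orbifold gives $\int_{X_s}\Delta^*\Phi(m)=0$.
\end{proof}

\begin{proposition}\label{lower}
If $\Eis m=0$, then $\Phi(m)=0$.
\end{proposition}

\begin{proof}
By \eqref{kernel} and Lemma \ref{git}, we have $\int_X\Delta^*(b\,\Phi(m))=0$ for all $b\in\calE^{\otimes n}$. The algebra $\calE=\End_C(\HH^*(X))$ is closed under transposition for the Poincar\'e pairing. So $\Phi(m)$ is orthogonal to $\mathcal L$ for this pairing.

Choose a $C$-invariant Euclidean form on $\HH^*(X,\mathbb R)$. It is obtained from the Poincar\'e pairing by a real operator $J\in\calE$. The space $\mathcal L$ is stable under complex conjugation and under $J^{\otimes n}$. Hence $\Phi(m)$ is orthogonal to $J^{\otimes n}\overline{\Phi(m)}$, and this forces $\Phi(m)=0$.
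\end{proof}

\subsection{End of the proof}
Let $\pi_s:M\to L^2_s$ be the map $\Eis$ followed by orthogonal projection. It is $\Hn$-linear. Its image is dense and finite-dimensional, so it is surjective. By Proposition \ref{upper} we have $\ker\Phi\subset\ker\pi_s$.

Conversely, let $\ell$ be a functional on $\mathcal L$. By Proposition \ref{lower}, $\ell\circ\Phi$ factors through $V_{\Eis}$. It vanishes on $\widehat M_t$ unless $X_t\neq\emptyset$, and in that case $t$ is strict by Lemma \ref{stab}(ii). By \eqref{criterion}, $\ell\circ\Phi$ is given by pairing with an element of $L^2_s$. Hence $\ker\pi_s\subset\ker\Phi$. Thus $L^2_s\simeq\mathcal L$, which proves (ii).

For (iii), note that $\calE=\prod_\sigma\End(V_\sigma)$. The multiplicity space of $V_{\sigma_1}\boxtimes\dots\boxtimes V_{\sigma_n}$ in $\calE^{\otimes n}\Delta_X$ is therefore a subspace of $\sigma_1\otimes\dots\otimes\sigma_n$. It is spanned by the images of $\Delta_X$ under all tensor products of $C$-maps $\HH^*(X)\to\sigma_i$. By Poincar\'e duality these maps are the transposes of the maps $\iota_i$, and the images are the forms in the statement. \qed

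\section{Proof of Theorem \ref{counter}}

Let $\Gv$ be $\mathrm{Sp}(2r)$ or $\mathrm{Spin}(2r+1)$. Let $t\in\Tv$ be the positive real element on which the first $r-1$ simple roots take the value $q$ and the last takes the value $q^{-1}$. In the standard coordinates,
$$
\log_qt=(r-\tfrac32,\ r-\tfrac52,\dots,-\tfrac12)\qquad\text{resp.}\qquad\log_qt=(r-2,\ r-3,\dots,-1).
$$
The $j$-th partial sum is $j(2r-2-j)/2$, resp.\ $j(2r-3-j)/2$. Under our assumptions on $r$ it is positive for $1\leq j\leq r$. So $t$ is strict. It is not dominant.

Define $\chi(\theta)=\theta(t)$ for $\theta\in A$. Put $\chi(T_\alpha)=q$ if $e^\alpha(t)=q$, and $\chi(T_\alpha)=-1$ if $e^\alpha(t)=q^{-1}$. In both cases $\chi(T_\alpha)=(q-1)/(1-e^{-\alpha}(t))$. So $\chi$ respects the Bernstein relation
$$
T_\alpha\theta-s_\alpha(\theta)T_\alpha=(q-1)\frac{\theta-s_\alpha\theta}{1-e^{-\alpha}} .
$$
It respects the quadratic relations, and also the braid relations, since the last two nodes are joined by a double bond. Thus $\chi$ is a character of $H$.

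A generator of the one-dimensional module $\chi\boxtimes\chi\boxtimes\chi$ satisfies \eqref{saffat}. If the conjecture were true, this module would be a quotient of $V_{\Eis}$. The corresponding functional on $\widehat M$ is supported at the strict point $t$. By \eqref{criterion}, the module $\chi\boxtimes\chi\boxtimes\chi$ would then occur in $L^2_t$.

By Theorem \ref{main} and Corollary \ref{arthur}, the element $t$ would be discrete, and we would have $\chi\simeq V_\sigma$ with $(\sigma^{\otimes3})^C\neq0$. Since $t$ is positive real, $s_c=1$, so $C$ is the finite centralizer of an $\mathfrak{sl}_2$-triple. Such a centralizer in $\mathrm{Sp}(2r)$ or $\mathrm{SO}(2r+1)$ is an elementary abelian $2$-group. The center of $\Gv$ acts trivially on $X$, so in both cases $\sigma$ is a character with $\sigma^2=1$. The condition $(\sigma^{\otimes3})^C\neq0$ then forces $\sigma=1$.

Let $t^+$ be the dominant conjugate of $t$. For $t^+$ we have $\fg_q\subset\fb$, so $X_{t^+}$ is non-empty and $\HH^0(X_{t^+})$ contains a nonzero $C$-invariant vector. The algebra $A$ acts on $\HH^*(X_{t^+})$ with generalized eigenvalue $t^+$. Hence $t^+$ is a weight of $V_1$. The only weight of $\chi$ is $t\neq t^+$, so $\chi\not\simeq V_1$. This contradiction proves the theorem. \qed

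\end{document}
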